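\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Law}{Law}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\KR}{\mathcal{KR}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Fr}{\mathrm{F}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[AOT between log-concave processes]{Adapted optimal transport between log-concave processes in discrete time}
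\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Adapted optimal transport, Wasserstein distance, Knothe-Rosenblatt, log-concave measure, Wold decomposition, Wiener's conjecture}

\begin{document}

\begin{abstract}
We prove that the adapted and the classical $2$-Wasserstein distances per time step are H\"older equivalent on log-concave distributions with well-conditioned covariance, uniformly in the time horizon. The same method shows that every stationary log-concave process is the sum of its linearly deterministic part and an independent causal function of i.i.d.~innovations. In particular, Wiener's conjecture on the nonlinear Wold decomposition, which is false in general, holds for log-concave processes.
\end{abstract}

\maketitle

\section{Introduction}
{\it Adapted optimal transport (AOT)} compares stochastic processes through couplings in which neither process can see the future of the other. The resulting distance $\AW_2$ controls the values of stopping, hedging and control problems, which need not be continuous under the classical Wasserstein distance $\W_2$. It is also much harder to compute and to estimate. Definitions are given in Section \ref{sec:AOT}, and background can be found in \cite{BBBE20, BBLZ17, EP24}.

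The Gaussian case is by now well understood. Gunasingam and Wong \cite{GW25} expressed $\AW_2$ in terms of Cholesky factors. Their formula has been extended to multivariate, filtered and continuous-time processes \cite{AHP24, GW26, JL25}, and has led to a theory of geodesics and barycenters \cite{ABGHP26, GMWW26}. All of this rests on the representation of a Gaussian process as a causal {\it linear} function of independent innovations. For other processes the Cholesky factor is replaced by the nonlinear {\it Knothe-Rosenblatt map}, and a small error at one time may be amplified at all later times. This raises two basic questions.

First, when does closeness in $\W_2$ imply closeness in $\AW_2$? The available bounds assume Lipschitz kernels \cite{BLPW24} or Sobolev densities \cite{AHP25}, and their constants depend on the time horizon. Regularity of the kernels cannot remove this dependence (Example \ref{eg:smooth}). Second, when the horizon is infinite, do the innovations still determine the process? Wiener \cite{W58} proposed the Knothe-Rosenblatt construction for this purpose, and conjectured that every stationary process with trivial remote past is a causal function of an i.i.d.~sequence. This is false in general; see \cite{R59, R09}, and \cite{HR02, V17} for related work in ergodic theory.

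The purpose of this paper is to answer both questions for {\it log-concave} processes. The class contains Gaussian processes, linear filters of log-concave noise, Gibbs measures with convex energy, and their restrictions to convex sets of paths. We assume no smoothness, Markov property or mixing condition. In the first theorem $\KR_2$ is the Knothe-Rosenblatt distance, $h$ is the differential entropy, and $\varepsilon$ is a root mean square error per time step.

\begin{theorem} \label{thm:main}
For each $\kappa \geq 1$ there is a constant $C_{\kappa}$ such that the following holds for all $N \geq 1$ and $0 < \varepsilon \leq 1$. Let $\nu$ be a log-concave distribution on $\R^N$ with $\kappa^{-1} I \preceq \Cov(\nu) \preceq \kappa I$, and let $\mu \in \cP_2(\R^N)$ satisfy $\W_2(\mu, \nu) \leq \varepsilon \sqrt{N}$.
\begin{itemize}
\item[(i)] If $\mu$ is log-concave with $\Cov(\mu) \succeq \kappa^{-1} I$, or if $h(\mu) \geq h(\nu) - \varepsilon^{2/3} N$, then
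\begin{equation} \label{eqn:main}
\AW_2(\mu, \nu) \leq \KR_2(\mu, \nu) \leq C_{\kappa}\, \varepsilon^{1/6} \sqrt{N}.
\end{equation}
\item[(ii)] With no further condition on $\mu$, \eqref{eqn:main} holds with $\mu * \mathcal{N}(0, \varepsilon^{4/3} I)$ in place of $\mu$.
\item[(iii)] If $\nu$ is $\kappa^{-1}$-strongly log-concave, the exponent $1/6$ in (i) and (ii) improves to $1/3$. For $\kappa \geq 4$ and $N \geq 2$, no larger exponent is possible in (i).
\end{itemize}
\end{theorem}

For the second theorem, recall that a centered stationary process $X = (X_t)_{t \in \mathbb{Z}}$ with finite variance has a {\it Wold decomposition} $X = D + R$. Here $D$ can be predicted linearly and without error from the remote past, $R$ is a one-sided moving average of uncorrelated variables, and $D$ and $R$ are uncorrelated. Under log-concavity this second order statement becomes one about independence.

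\begin{theorem} \label{thm:Wold}
Let $X = D + R$ be a centered, real-valued, stationary process whose finite dimensional distributions are log-concave, and suppose $R \neq 0$. Let $F_t$ be the conditional distribution function of $X_t$ given $(X_s)_{s < t}$. Then the innovations $U_t = F_t(X_t)$ are i.i.d.~uniform and independent of $D$, and there is a measurable function $g$ such that
\begin{equation} \label{eqn:Wold}
X_t = D_t + g(U_t, U_{t-1}, \ldots), \quad t \in \mathbb{Z}.
\end{equation}
Moreover, $R$ and $U$ generate the same filtration, and $\bigcap_t \sigma(X_s : s \leq t) = \sigma(D)$.
\end{theorem}

Thus Wiener's conjecture is true for log-concave processes, with his own choice of innovations. As in the Gaussian case, the existence of a causal representation can be read off from the spectral measure (Corollary \ref{cor:Wiener}).

Both theorems follow from an adapted transport-entropy inequality that holds for every non-degenerate log-concave reference measure (Proposition \ref{prop:transport}). The idea is to look at the midpoint of the Knothe-Rosenblatt coupling. Its relative entropy is small by convexity (Section \ref{sec:KR}). If the two processes were far apart, the midpoint would have much less variance than they do, and a log-concave measure cannot lose much variance at a small cost in entropy. Eldan and Klartag \cite{EK14} used the second moment of a midpoint in a similar way to study the stability of the Brunn-Minkowski inequality. The one deep input is the recently proved Kannan-Lov\'asz-Simonovits (KLS) inequality, which we need only for quadratic forms \cite{L26}. We prove the bounds of Theorem \ref{thm:main} in Section \ref{sec:transport} and Theorem \ref{thm:Wold} in Section \ref{sec:Wold}. Section \ref{sec:examples} shows that the exponent $1/3$ is sharp and that the hypotheses are needed. We do not know whether $1/6$ is sharp; this and other questions are collected in Section \ref{sec:conclusion}.

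\section{Adapted optimal transport} \label{sec:AOT}
Let $\cP_2(\R^N)$ be the set of Borel probability measures on $\R^N$ with finite second moment. We view $\mu \in \cP_2(\R^N)$ as the law of a process $(X_t)_{t=1}^N$ with its natural filtration. We write $x_{s:t} = (x_s, \ldots, x_t)$, and $\mu_t(\cdot | x_{1:(t-1)})$ for the conditional law of $X_t$ given $X_{1:(t-1)} = x_{1:(t-1)}$. The Euclidean and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_{\Fr}$. For a symmetric matrix $B$, we denote by $B_+, B_- \succeq 0$ its positive and negative parts. The letters $c, C$ stand for positive universal constants, and $C_{\kappa}$ for a constant depending only on $\kappa$. Their values may change from line to line.

The distance $\W_2(\mu, \nu)$ is the infimum of $\bE_{\pi}[\|X - Y\|^2]^{1/2}$ over all couplings $\pi$ of $(\mu, \nu)$. We define its adapted version through the characterization of bicausality in \cite[Proposition 5.1]{BBLZ17}.

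\begin{definition}[Adapted Wasserstein distance] \label{def:AW}
A coupling $(X, Y)$ of $(\mu, \nu)$ is bicausal if, for each $t$, the conditional law of $(X_t, Y_t)$ given $(X_{1:(t-1)}, Y_{1:(t-1)})$ is a.s.~a coupling of $\mu_t(\cdot|X_{1:(t-1)})$ and $\nu_t(\cdot|Y_{1:(t-1)})$. Writing $\Pi_{bc}(\mu, \nu)$ for the set of such couplings, we let
\[
\AW_2^2(\mu, \nu) = \inf_{\pi \in \Pi_{bc}(\mu, \nu)} \bE_{\pi}\left[\|X - Y\|^2\right].
\]
\end{definition}

A probability measure is {\it log-concave} if, on the affine hull of its support, it has a density $e^{-V}$ with $V$ convex and $(-\infty, \infty]$-valued. It is {\it non-degenerate} if this hull is $\R^N$. It is {\it $\alpha$-strongly log-concave} if in addition $V - \frac{\alpha}{2}\|\cdot\|^2$ is convex. We write $\nu^{\sigma} = \nu * \mathcal{N}(0, \sigma^2 I)$.

The following facts are standard (see \cite{SW14}). Log-concavity is preserved by affine maps, products, convolutions and weak limits. A non-degenerate log-concave measure has finite entropy and moments of all orders, and its potential $V$ is bounded below and tends to infinity at infinity. A centered log-concave random variable $\zeta$ satisfies $\bE[\zeta^4] \leq C \bE[\zeta^2]^2$. If $\nu$ is $\alpha$-strongly log-concave with $\alpha > 0$, then $\Cov(\nu) \preceq \alpha^{-1} I$ (the Brascamp-Lieb inequality) and $\nu^{\sigma}$ is $(\alpha^{-1} + \sigma^2)^{-1}$-strongly log-concave.

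The entropy of $\mu \in \cP_2(\R^N)$ is $h(\mu) = -\int p \log p \in [-\infty, \infty)$ if $\mu$ has a density $p$, and is $-\infty$ otherwise. It is upper semicontinuous under $\W_2$. For a non-degenerate log-concave $\rho = e^{-V} \dd x$, the {\it relative entropy} is
\begin{equation} \label{eqn:H}
H(\mu | \rho) = \int V \dd \mu - h(\mu) \in [0, \infty].
\end{equation}
Relative entropy is jointly convex, is additive over products, and does not increase when the same map is applied to both measures. It also satisfies the Gibbs inequality $\int \psi \, \dd \mu \leq H(\mu|\rho) + \log \int e^{\psi} \dd \rho$. See \cite{G11} for these properties.

\section{The Knothe-Rosenblatt coupling} \label{sec:KR}
For $\mu \in \cP_2(\R^N)$ define $Q^{\mu} : (0, 1)^N \rightarrow \R^N$ recursively by letting $Q_t^{\mu}(u)$ be the $u_t$-quantile of $\mu_t(\cdot | Q^{\mu}_{1:(t-1)}(u))$. Note that $Q_t^{\mu}(u)$ depends only on $u_{1:t}$. Let $U$ be uniform on $(0, 1)^N$. Then $(Q^{\mu}(U), Q^{\nu}(U))$ is a bicausal coupling of $(\mu, \nu)$, called the {\it Knothe-Rosenblatt coupling}. Its cost defines the {\it Knothe-Rosenblatt distance} of \cite{BPP23},
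\[
\KR_2^2(\mu, \nu) = \bE\left[\|Q^{\mu}(U) - Q^{\nu}(U)\|^2\right],
\]
and $\W_2 \leq \AW_2 \leq \KR_2$. For non-degenerate centered Gaussian laws with Cholesky factors $L$ and $M$ it equals $\|L - M\|_{\Fr}$ \cite{GW25}. So \eqref{eqn:main} may be read as a stability estimate for a nonlinear Cholesky factorization.

The property of this coupling that we need goes back to Knothe \cite{K57}. We give a proof because our densities have no regularity.

\begin{lemma}[Convexity of relative entropy] \label{lem:midpoint}
Let $\rho$ be a non-degenerate $\alpha$-strongly log-concave distribution, where $\alpha \geq 0$. Let $(X, Y)$ be the Knothe-Rosenblatt coupling of $\mu, \nu \in \cP_2(\R^N)$, and let $m$ be the law of $Z = (X + Y)/2$. Then
\begin{equation} \label{eqn:midpoint}
H(m|\rho) + \frac{\alpha}{8} \KR_2^2(\mu, \nu) \leq \frac{1}{2} H(\mu|\rho) + \frac{1}{2} H(\nu|\rho).
\end{equation}
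\end{lemma}
\begin{proof}
We may assume that the right hand side is finite. Then $\mu$ and $\nu$ have densities $p_{\mu}, p_{\nu}$ and finite entropies. For almost every $u_{1:(t-1)}$, the functions $q_0 = Q_t^{\mu}(u_{1:(t-1)}, \cdot)$ and $q_1 = Q_t^{\nu}(u_{1:(t-1)}, \cdot)$ are quantile functions of absolutely continuous laws. They are therefore strictly increasing, and so is $q = (q_0 + q_1)/2$. By induction, each of $X_{1:t}$, $Y_{1:t}$ and $Z_{1:t}$ generates the same $\sigma$-field as $U_{1:t}$, up to null sets. Hence $q$ is the conditional quantile function of $Z_t$ given $Z_{1:(t-1)}$.

Since $|q_0(u) - q_0(u')| \leq 2|q(u) - q(u')|$, the function $q_0$ is a Lipschitz function of $q$. Lipschitz maps preserve Lebesgue null sets, so the conditional law of $Z_t$ is absolutely continuous as well. Thus $m$ has a density $p_m$.

For an absolutely continuous law on $\R$ with distribution function $F$ and quantile function $q$, differentiating $F(q(u)) = u$ gives $F'(q(u)) q'(u) = 1$ for almost every $u$. Writing each joint density as a product of conditional densities, we obtain, almost surely,
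\[
\frac{1}{p_m(Z)} = \prod_{t=1}^N \frac{\partial_t Q_t^{\mu}(U) + \partial_t Q_t^{\nu}(U)}{2} \geq \prod_{t=1}^N \sqrt{\partial_t Q_t^{\mu}(U)\, \partial_t Q_t^{\nu}(U)} = \frac{1}{\sqrt{p_{\mu}(X) p_{\nu}(Y)}}.
\]
It follows that $h(m) \geq \frac{1}{2}(h(\mu) + h(\nu))$. The potential $V$ of $\rho$ satisfies $V(Z) + \frac{\alpha}{8}\|X - Y\|^2 \leq \frac{1}{2}(V(X) + V(Y))$, and \eqref{eqn:midpoint} follows from \eqref{eqn:H}.
\end{proof}

When $\alpha > 0$ we may drop $H(m|\rho)$ from \eqref{eqn:midpoint} and get
\begin{equation} \label{eqn:Talagrand}
\KR_2^2(\mu, \nu) \leq \frac{4}{\alpha} \big( H(\mu|\rho) + H(\nu|\rho) \big).
\end{equation}
This is a known form of Talagrand's inequality \cite{BKM05, T96}. It says nothing when $V$ has flat directions, as for the uniform distribution on a convex body. In that case we will extract the information from $H(m|\rho)$ instead.

\section{An adapted transport-entropy inequality} \label{sec:transport}
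This section contains the substitute for \eqref{eqn:Talagrand} and the proof of Theorem \ref{thm:main}. We rely on the following theorem of Letwin. It is also the quadratic case of the KLS inequality $\Var(\psi(\xi)) \leq C\, \bE[\|\nabla \psi(\xi)\|^2]$, for which see \cite[Theorem 1.1]{BKL26} and \cite{BK26}.

\begin{theorem}[Variance of quadratic forms \cite{L26}] \label{thm:quadratic}
There is a universal constant $K \geq 1$ with the following property. If $\xi$ is a log-concave random vector in $\R^N$ with mean $0$ and covariance $I$, then $\Var(\xi^{\top} B \xi) \leq K^2 \|B\|_{\Fr}^2$ for every symmetric matrix $B$.
\end{theorem}

In the next statement the projection $P$ is needed only in Section \ref{sec:Wold}. For Theorem \ref{thm:main} we take $P = I$.

\begin{proposition}[Transport-entropy inequality] \label{prop:transport}
Let $\rho$ be a centered non-degenerate log-concave distribution on $\R^N$, and let $P$ be an orthogonal projection with $P \Cov(\rho) P \preceq \beta I$, where $\beta > 0$. Then the Knothe-Rosenblatt coupling $(X, Y)$ of any $\mu, \nu \in \cP_2(\R^N)$ satisfies
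\begin{equation} \label{eqn:transport}
\bE\left[\|P(X - Y)\|^2\right] \leq C \beta \sqrt{N \big( H(\mu|\rho) + H(\nu|\rho) \big)} + 2 \int \|Px\|^2 \, \dd (\mu + \nu - 2\rho).
\end{equation}
\end{proposition}

We prepare the proof with two lemmas. The first limits the speed at which a covariance matrix can move along an exponential family.

\begin{lemma}[Covariance under tilting] \label{lem:tilt}
Let $\rho$ be non-degenerate and log-concave. Suppose either that $\psi(x) = -\|x\|^2$, or that $\psi$ is linear and $\rho$ has compact support. For $s \geq 0$ let $\rho_s$ be the probability measure proportional to $e^{s\psi} \rho$, and put
\[
A_s = \Cov(\rho_s), \qquad \ell(s) = \int_0^s \Var_{\rho_r}(\psi)^{1/2} \, \dd r.
\]
Then, for either choice of sign, $\|(\log A_s)_{\pm}\|_{\Fr} \leq \|(\log A_0)_{\pm}\|_{\Fr} + K \ell(s)$.
\end{lemma}
\begin{proof}
Let $X \sim \rho_s$ have mean $a_s$, and let $\xi = A_s^{-1/2}(X - a_s)$. Differentiation under the integral sign gives
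\[
A_s' = \bE\left[(X - a_s)(X - a_s)^{\top} (\psi(X) - \bE[\psi(X)])\right].
\]
The measure $\rho_s$ is log-concave. By Theorem \ref{thm:quadratic} and the Cauchy-Schwarz inequality, for symmetric $B$ we have
\[
\big|\Tr(B A_s^{-1/2} A_s' A_s^{-1/2})\big| = \big|\Cov(\xi^{\top} B \xi, \psi(X))\big| \leq K \|B\|_{\Fr}\, \ell'(s).
\]
Since $\lambda \mapsto (\log \lambda)_{\pm}^2$ is $C^1$ on $(0, \infty)$, the function $\Phi(s) = \|(\log A_s)_{\pm}\|_{\Fr}^2$ is $C^1$. Its derivative is $\pm 2 \Tr(B A_s^{-1/2} A_s' A_s^{-1/2})$ with $B = (\log A_s)_{\pm}$. Hence $|\Phi'| \leq 2K \sqrt{\Phi}\, \ell'$, and we integrate.
\end{proof}

The second lemma is an entropic form of a lower deviation bound for the Euclidean norm. Brazitikos and Milman \cite{BM26} derived such bounds for isotropic measures from the thin-shell theorem, also by Gaussian tilting. We need a version in which the covariance is only bounded above.

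\begin{lemma}[Loss of variance] \label{lem:variance}
Let $\rho$ be a non-degenerate log-concave distribution on $\R^N$ with $\Cov(\rho) \preceq \beta I$. Then every $m \in \cP_2(\R^N)$ satisfies
\[
\Tr \Cov(m) \geq \Tr \Cov(\rho) - C \beta \sqrt{N H(m|\rho)}.
\]
\end{lemma}
\begin{proof}
By scaling we take $\beta = 1$. Replace each of $m$ and $\rho$ by the law of $(X - X')/\sqrt{2}$, where $X, X'$ are independent samples from it. This preserves both covariances and at most doubles the relative entropy. So we may assume that $m$ and $\rho$ are symmetric about the origin.

We use the notation of Lemma \ref{lem:tilt} with $\psi(x) = -\|x\|^2$, and claim that
\begin{equation} \label{eqn:speed}
\ell'(s) \leq C \sqrt{N} \quad \text{for all } s \geq 0.
\end{equation}
Each $\rho_s$ is centered. So for $X \sim \rho_s$ we have $\|X\|^2 = \xi^{\top} A_s \xi$, and Theorem \ref{thm:quadratic} gives $\ell'(s) \leq K \|A_s\|_{\Fr}$. By the Brascamp-Lieb inequality, $A_s \preceq s^{-1} I$. This proves \eqref{eqn:speed} for $s \geq s_0 := e^{-2K^2}$.

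Let $0 < s \leq s_0$. Since $\lambda / \log \lambda$ is increasing on $[e, \infty)$, every eigenvalue $\lambda \leq 1/s$ of $A_s$ satisfies
\[
\lambda \leq e + \frac{(\log \lambda)_+}{s \log(1/s)} \leq e + \frac{(\log \lambda)_+}{2K^2 s}.
\]
As $(\log A_0)_+ = 0$, Lemma \ref{lem:tilt} now gives
\[
\ell'(s) \leq K \|A_s\|_{\Fr} \leq eK\sqrt{N} + \frac{\|(\log A_s)_+\|_{\Fr}}{2Ks} \leq eK \sqrt{N} + \frac{\ell(s)}{2s}.
\]
The continuous function $\ell'$ has a finite maximum $\Lambda$ on $[0, s_0]$, and $\ell(s) \leq \Lambda s$ there. Hence $\Lambda \leq eK\sqrt{N} + \Lambda/2$, and \eqref{eqn:speed} follows.

The function $\varphi(s) = \log \int e^{-s\|x\|^2} \dd \rho$ satisfies $\varphi(0) = 0$, $\varphi'(0) = -\Tr \Cov(\rho)$ and $\varphi'' = (\ell')^2 \leq CN$. By the Gibbs inequality, for $s > 0$,
\[
-s \Tr \Cov(m) \leq H(m|\rho) + \varphi(s) \leq H(m|\rho) - s \Tr \Cov(\rho) + CNs^2.
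\]
Divide by $s$ and optimize over $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transport}]
Let $m$ be the law of $Z = (X + Y)/2$. The image of $\rho$ under $P$ is a non-degenerate log-concave distribution on the range of $P$, with covariance at most $\beta I$. The relative entropy of $\Law(PZ)$ with respect to it is at most $H(m|\rho)$. Since $\rho$ is centered, Lemma \ref{lem:variance} gives
\[
\bE\left[\|PZ\|^2\right] \geq \Tr \Cov(PZ) \geq \int \|Px\|^2 \, \dd \rho - C\beta \sqrt{N H(m|\rho)}.
\]
Bound $H(m|\rho)$ by Lemma \ref{lem:midpoint} with $\alpha = 0$, and insert the result in the parallelogram identity $\|P(X - Y)\|^2 = 2\|PX\|^2 + 2\|PY\|^2 - 4\|PZ\|^2$.
\end{proof}

To apply the proposition we need a reference measure that is close in relative entropy to both $\mu$ and $\nu$. We cannot use $\nu$ itself, since $\mu$ may charge the complement of its support. A slightly smoothed copy of $\nu$ will do. Estimates of this type for regular densities were given by Polyanskiy and Wu \cite{PW16}.

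\begin{lemma}[Choice of the reference measure] \label{lem:reference}
Let $\nu$ be log-concave with $\Cov(\nu) \succeq \kappa^{-1} I$, and let $0 < \delta \leq 1$. Then
\begin{equation} \label{eqn:entropy.smoothing}
h(\nu^{\delta}) \leq h(\nu) + C_{\kappa} \delta N.
\end{equation}
Moreover, if $\mu \in \cP_2(\R^N)$ and $\W_2(\mu, \nu) \leq \delta^{3/2} \sqrt{N}$, then
\begin{equation} \label{eqn:reference}
H(\mu | \nu^{\delta}) \leq h(\nu) - h(\mu) + C_{\kappa} \delta N.
\end{equation}
\end{lemma}
\begin{proof}
For $\sigma > 0$ write $\nu^{\sigma} = e^{-V} \dd x$ and let $Y \sim \nu^{\sigma}$. The potential $V$ is smooth and convex. Also $\nabla^2 V \preceq \sigma^{-2} I$, as for any convolution with $\mathcal{N}(0, \sigma^2 I)$. We first show that
\begin{equation} \label{eqn:gradient}
\bE\left[\|\nabla V(Y)\|^2\right] \leq C_{\kappa} N / \sigma \quad \text{for all } \sigma > 0.
\end{equation}
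By scaling, it is enough to prove this with a universal constant when $\Cov(\nu) \succeq 2I$.

For a smooth Lipschitz vector field $w$, integration by parts gives
\begin{equation} \label{eqn:ibp}
\bE[\nabla V(Y)^{\top} w(Y)] = \bE[\operatorname{div} w(Y)].
\end{equation}
If $x_*$ minimizes $V$, convexity and \eqref{eqn:ibp} give $\bE[V(Y)] - V(x_*) \leq \bE[\nabla V(Y)^{\top}(Y - x_*)] = N$. By Markov's inequality, $Y$ lies outside the compact convex set
\[
\Omega = \{ V \leq V(x_*) + C_0 N \}
\]
with probability $p \leq 1/C_0$. If $\zeta$ is an affine function of $Y$ with mean $0$ and variance $1$, the fourth moment bound gives $\Var(\zeta \,|\, Y \in \Omega) \geq 1 - C\sqrt{p} - p/(1-p)^2$. We fix a universal $C_0$ for which this is at least $1/2$. Then $\Cov(Y \,|\, Y \in \Omega) \succeq I$.

For $\theta \in \R^N$ let $a(\theta)$ and $A(\theta)$ be the mean and covariance of the probability measure on $\Omega$ proportional to $e^{\theta^{\top} x - V(x)} \dd x$. Then $a(\theta) \in \Omega$, the Jacobian matrix of $a$ is $A$, and $A(0) \succeq I$. We apply Lemma \ref{lem:tilt} with $\psi(x) = \theta^{\top} x$, together with $(1 - \lambda)_+ \leq (\log \lambda)_-$ and the Cauchy-Schwarz inequality. This gives
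\begin{equation} \label{eqn:A.lower}
\|(I - A(\theta))_+\|_{\Fr}^2 \leq K^2 \int_0^1 \theta^{\top} A(r\theta) \theta \, \dd r = K^2 \theta^{\top} (a(\theta) - a(0)).
\end{equation}
Now take $\theta = \sigma \nabla V(Y)$ and $M = \sigma^2 \nabla^2 V(Y)$, and put
\[
S = \bE[\theta^{\top}(a(\theta) - a(0))], \qquad T = \bE[\Tr M] = \sigma^2 \bE\left[\|\nabla V(Y)\|^2\right].
\]
The last equality is \eqref{eqn:ibp} with $w = \nabla V$. Since $0 \preceq M \preceq I$, we have $\|M\|_{\Fr}^2 \leq \Tr M$. By \eqref{eqn:ibp} and \eqref{eqn:A.lower},
\[
S = \bE[\Tr(A(\theta) M)] \geq T - \bE\big[ \|(I - A(\theta))_+\|_{\Fr} \|M\|_{\Fr} \big] \geq T - K\sqrt{ST}.
\]
Hence $T \leq (2 + K^2) S$. On the other hand, $\bE[\theta] = 0$ and $V$ is convex, so
\[
S = \sigma \bE[\nabla V(Y)^{\top} a(\theta)] \leq \sigma \bE\big[ V(a(\theta)) - V(Y) + \nabla V(Y)^{\top} Y \big] \leq \sigma (C_0 + 1) N.
\]
The last two bounds prove \eqref{eqn:gradient}.

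By de Bruijn's identity, $\frac{\dd}{\dd \sigma} h(\nu^{\sigma}) = \sigma \bE[\|\nabla V(Y)\|^2] \leq C_{\kappa} N$. Since $\limsup_{\sigma \downarrow 0} h(\nu^{\sigma}) \leq h(\nu)$, integration gives \eqref{eqn:entropy.smoothing}.

Finally let $\sigma = \delta$. Take a $\W_2$-optimal coupling $(X, X')$ of $(\mu, \nu)$ and an independent $G \sim \mathcal{N}(0, I)$. We use Jensen's inequality and then expand $V$ around $X' + \delta G \sim \nu^{\delta}$:
\[
\int V \dd \mu \leq \bE[V(X + \delta G)] \leq h(\nu^{\delta}) + \sqrt{\frac{C_{\kappa} N}{\delta}}\, \W_2(\mu, \nu) + \frac{\W_2^2(\mu, \nu)}{2\delta^2} \leq h(\nu) + C_{\kappa} \delta N.
\]
In view of \eqref{eqn:H}, this is \eqref{eqn:reference}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Translating both measures by the same vector, we assume that $\nu$ is centered. Put $\delta = \varepsilon^{2/3}$ and $\rho = \nu^{\delta}$. Then $\rho$ is centered and log-concave, and $\Cov(\rho) \preceq (\kappa + 1) I$. Let $\tilde{\mu} = \mu$ in case (i) and $\tilde{\mu} = \mu^{\delta}$ in case (ii). We claim that
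\begin{equation} \label{eqn:both.entropies}
H(\tilde{\mu}|\rho) + H(\nu|\rho) \leq C_{\kappa} \delta N.
\end{equation}
The bound on $H(\nu|\rho)$ is \eqref{eqn:reference} with $\mu = \nu$. For $H(\tilde{\mu}|\rho)$ there are three cases.
\begin{itemize}
\item If $h(\mu) \geq h(\nu) - \delta N$, the bound on $H(\mu|\rho)$ is immediate from \eqref{eqn:reference}.
\item If $\mu$ is log-concave with $\Cov(\mu) \succeq \kappa^{-1} I$, we first apply \eqref{eqn:reference} with the roles of $\mu$ and $\nu$ exchanged. Since $H(\nu|\mu^{\delta}) \geq 0$, this gives $h(\nu) - h(\mu) \leq C_{\kappa} \delta N$. We then apply \eqref{eqn:reference} as stated.
\item In case (ii), we apply joint convexity along a $\W_2$-optimal coupling and get $H(\mu^{\delta}|\nu^{\delta}) \leq \W_2^2(\mu, \nu)/(2\delta^2) \leq \delta N/2$.
\end{itemize}

Next we compare second moments. Since $\int \|x\|^2 \dd \nu \leq \kappa N$, the triangle inequality in $L^2$ gives $\int \|x\|^2 \dd(\mu - \nu) \leq (2\sqrt{\kappa}\,\varepsilon + \varepsilon^2) N$. Smoothing adds $\delta^2 N$ to a second moment. So in both cases
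\[
\int \|x\|^2 \, \dd(\tilde{\mu} + \nu - 2\rho) \leq \int \|x\|^2 \, \dd(\mu - \nu) \leq C_{\kappa} \varepsilon N.
\]
Proposition \ref{prop:transport} with $P = I$ now yields
\[
\KR_2^2(\tilde{\mu}, \nu) \leq C_{\kappa} (\sqrt{\delta} + \varepsilon) N \leq C_{\kappa} \varepsilon^{1/3} N,
\]
which proves (i) and (ii).

In (iii) the measure $\rho$ is $(\kappa + 1)^{-1}$-strongly log-concave. Then \eqref{eqn:Talagrand} and \eqref{eqn:both.entropies} give $\KR_2^2(\tilde{\mu}, \nu) \leq C_{\kappa} \varepsilon^{2/3} N$. The optimality of the exponent is proved in Example \ref{eg:sharp}.
\end{proof}

\begin{remark} \label{rmk:consequences}
\begin{itemize}
\item[(i)] The bounds of Theorem \ref{thm:main} hold for $\R^d$-valued processes, with $dN$ in place of $N$ and the same constant. Indeed, list the $dN$ coordinates in chronological order. The Knothe-Rosenblatt coupling for this order is bicausal for the original time steps as well.
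\item[(ii)] Consider a control problem with value $v(\mu) = \inf_{\mathbf{a}} \bE_{\mu}[J(X, \mathbf{a})]$, where $\mathbf{a}$ ranges over strategies adapted to $X$. Suppose that $J$ is $N^{-1/2}$-Lipschitz in the path, as is the case for a time average of $1$-Lipschitz running costs, and that $v(\nu)$ is finite. In the setting of Theorem \ref{thm:main}(i) the two coupled processes generate the same filtration. Hence $|v(\mu) - v(\nu)| \leq C_{\kappa} \varepsilon^{1/6}$ for every horizon.
\item[(iii)] By Theorem \ref{thm:main}(ii), any estimator or sampler of $\nu$ with a guarantee in $\W_2$ has a guarantee in $\AW_2$ after independent noise is added. The conversion does not depend on the horizon.
\end{itemize}
\end{remark}

\section{Wold decomposition of log-concave processes} \label{sec:Wold}
Throughout this section $X = (X_t)_{t \in \mathbb{Z}}$ is a centered stationary process with log-concave finite dimensional distributions. Let $\cF_t = \sigma(X_s : s \leq t)$ and $\cF_{-\infty} = \bigcap_t \cF_t$. All $\sigma$-fields are completed.

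We recall the linear theory of Wold, Kolmogorov and Szeg\H{o} \cite[Chapter XII]{D53}. The variable $D_t$ is the orthogonal projection of $X_t$ onto $\bigcap_n \overline{\mathrm{span}}\{X_s : s \leq n\}$, so it is $\cF_{-\infty}$-measurable, and $R_t = X_t - D_t$. The covariance matrices of $X_{1:N}$, $D_{1:N}$ and $R_{1:N}$ satisfy $\Gamma_N = \Gamma_N^D + \Gamma_N^R$. Let $f$ be the density of the absolutely continuous part of the spectral measure of $X$, with respect to the uniform probability on the circle. Then $R \neq 0$ if and only if $\int \log f > -\infty$. In this case $R$ has spectral density $f$, the spectral measure of $D$ is the singular part of that of $X$, and every $\Gamma_N$ is invertible. Finally, for any spectral measure, whatever its singular part, Szeg\H{o}'s formula holds:
\begin{equation} \label{eqn:Szego}
\lim_{N \rightarrow \infty} \frac{1}{N} \log \det \Gamma_N = \int \log f.
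\end{equation}

Let $\eta = (X_s)_{s \leq 0}$ denote the past. We write $\rho^{(N)}$ for the law of $X_{1:N}$ and $\rho^{(N)}_{\eta}$ for its conditional law given $\eta$.

\begin{lemma}[Information in the past] \label{lem:information}
If $R \neq 0$, then $\mathcal{I}_N := \bE[H(\rho_{\eta}^{(N)} | \rho^{(N)})]$ is finite for all $N$, and $\mathcal{I}_N / N \rightarrow 0$.
\end{lemma}
\begin{proof}
Let $h_N = h(\rho^{(N)})$, and let $\nu$ be the law of $\Gamma_N^{-1/2} X_{1:N}$. By \eqref{eqn:entropy.smoothing} with $\kappa = \delta = 1$, we have $h(\nu) \geq h(\nu^1) - CN \geq h(\mathcal{N}(0, I)) - CN$. Therefore
\[
h_N \geq \tfrac{1}{2} \log \det \Gamma_N - CN.
\]
(This is the entropic form of the slicing theorem \cite{KL25}.) By stationarity, the conditional entropies $h_{n+1} - h_n$ decrease to $h_* = \lim_n h_n/n$. The limit is finite by \eqref{eqn:Szego}.

The quantity $\mathcal{I}_N$ is the mutual information of $X_{1:N}$ and $\eta$. It is the limit as $n \rightarrow \infty$ of the mutual information of $X_{1:N}$ and $X_{(1-n):0}$ \cite{G11}. Thus
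\[
\mathcal{I}_N = \lim_{n \rightarrow \infty} (h_N + h_n - h_{n+N}) = h_N - N h_* = o(N). \qedhere
\]
\end{proof}

To show that the innovations determine $R$, we use the classical device of running two copies of the process from independent pasts with the same innovations (compare \cite{R59}). Given the two pasts, this is a Knothe-Rosenblatt coupling.

\begin{proof}[Proof of Theorem \ref{thm:Wold}]
Since $\mathcal{I}_1 < \infty$, the conditional law of $X_t$ given $\cF_{t-1}$ a.s.~has a density. Hence $U_t = F_t(X_t)$ is uniform, $\cF_t$-measurable and independent of $\cF_{t-1}$, and $X_t$ is a.s.~the $U_t$-quantile of $F_t$. It follows that $(U_s)_{s > t}$ is i.i.d.~and independent of $\cF_t$ for every $t$. So the whole sequence $U$ is independent of $\cF_{-\infty}$, and in particular of $D$.

By stationarity,
\[
v_t := \bE[\Var(R_t \,|\, U_{1:t})] = \bE[\Var(R_0 \,|\, U_{(1-t):0})],
\]
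and this is non-increasing in $t$. We will show that $v_N \rightarrow 0$.

Fix $N$. Until \eqref{eqn:high} we write $X, D, R, U$ for the corresponding vectors indexed by $1:N$, and we drop the superscript on $\rho$. We have $X = Q^{\rho_{\eta}}(U)$, and $D = d(\eta)$ for a measurable function $d$. Let $\eta'$ be a copy of $\eta$ independent of $(\eta, U)$, and define
\[
X' = Q^{\rho_{\eta'}}(U), \qquad D' = d(\eta'), \qquad R' = X' - D'.
\]
Then $(X', D', R')$ has the same law as $(X, D, R)$. Given $U_{1:t}$, the variables $R_t$ and $R_t'$ are independent and identically distributed. Hence $\bE[(R_t - R_t')^2] = 2v_t \geq 2v_N$.

For $\beta > 0$ let $P$ be the spectral projection of $\Gamma_N$ onto the eigenvalues in $[0, \beta]$. Since $P(R - R') = P(X - X') - P(D - D')$, we have
\begin{equation} \label{eqn:three.terms}
\begin{split}
2N v_N &\leq \bE\left[\|R - R'\|^2\right] \\
&\leq 2\bE\left[\|P(X - X')\|^2\right] + 8\bE\left[\|PD\|^2\right] + 4\bE\left[\|(I - P)R\|^2\right].
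\end{split}
\end{equation}
We estimate the three terms in turn.

Given $(\eta, \eta')$, the pair $(X, X')$ is the Knothe-Rosenblatt coupling of $\rho_{\eta}$ and $\rho_{\eta'}$. We apply Proposition \ref{prop:transport} with reference measure $\rho$ and take expectations. The last term of \eqref{eqn:transport} has mean zero, because $\rho_{\eta}$ and $\rho_{\eta'}$ both average to $\rho$. By Jensen's inequality and Lemma \ref{lem:information}, for fixed $\beta$,
\begin{equation} \label{eqn:low}
\bE\left[\|P(X - X')\|^2\right] \leq C\beta \sqrt{N \mathcal{I}_N} = o(N).
\end{equation}

The ordered eigenvalues of $P \Gamma_N^D P$ are bounded by those of $\Gamma_N^D$. They are also bounded by $\beta$, since $\Gamma_N^D \preceq \Gamma_N$. As $\lambda \leq (1 + \beta) \log(1 + \lambda)$ on $[0, \beta]$,
\begin{equation} \label{eqn:singular}
\bE\left[\|PD\|^2\right] = \Tr(P \Gamma_N^D P) \leq (1 + \beta) \log \det (I + \Gamma_N^D) = o(N).
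\end{equation}
The last step is \eqref{eqn:Szego} for the matrices $I + \Gamma_N^D$. Their spectral measure is the uniform probability plus a singular measure, so the limit is $\int \log 1 = 0$.

The rank of $I - P$ is at most $\Tr(\Gamma_N)/\beta = N \bE[X_0^2]/\beta$. For $b > 0$ write $f = \min(f, b) + (f - b)_+$. This splits $\Gamma_N^R$ into two positive semidefinite Toeplitz matrices. The first is at most $bI$, and the second has trace $N \int (f - b)_+$. Thus
\begin{equation} \label{eqn:high}
\bE\left[\|(I - P)R\|^2\right] \leq \frac{b}{\beta} N \bE[X_0^2] + N \int (f - b)_+.
\end{equation}

Insert \eqref{eqn:low}--\eqref{eqn:high} in \eqref{eqn:three.terms} and divide by $N$. Letting $N$, then $\beta$, then $b$ tend to infinity, we get $v_N \rightarrow 0$. So $R_0$ is measurable with respect to $\sigma(U_s : s \leq 0)$, and \eqref{eqn:Wold} follows by stationarity.

It remains to identify the $\sigma$-fields. We now know that $(U, R)$ is independent of $D$. Since $U_t$ is a function of $D$ and $(R_s)_{s \leq t}$,
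\[
U_t = \bE[U_t \,|\, D, (R_s)_{s \leq t}] = \bE[U_t \,|\, (R_s)_{s \leq t}].
\]
Hence $R$ and $U$ generate the same filtration. Finally, let $\zeta$ be bounded and $\cF_{-\infty}$-measurable. By \eqref{eqn:Wold} it is a function of $(D, U)$, while $U$ is independent of $(\zeta, D)$. Therefore $\zeta = \bE[\zeta \,|\, D, U] = \bE[\zeta \,|\, D]$, and $\cF_{-\infty} = \sigma(D)$.
\end{proof}

\begin{corollary}[Wiener's conjecture for log-concave processes] \label{cor:Wiener}
Suppose $X$ is not identically zero. The following are equivalent.
\begin{itemize}
\item[(a)] The spectral measure of $X$ has a density $f$, and $\int \log f > -\infty$.
\item[(b)] $X_t = g(U_t, U_{t-1}, \ldots)$ for an i.i.d.~sequence $U$ with $\sigma(U_s : s \leq t) = \cF_t$ for all $t$.
\item[(c)] $X$ has the law of a process $(g(\epsilon_t, \epsilon_{t-1}, \ldots))_{t \in \mathbb{Z}}$ with $\epsilon$ i.i.d.
\item[(d)] $\cF_{-\infty}$ is trivial.
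\end{itemize}
If these conditions hold and $f$ is bounded, the innovations of Theorem \ref{thm:Wold} satisfy
\[
\bE[\Var(X_0 \,|\, U_{(1-N):0})] \leq C \|f\|_{\infty} \sqrt{\mathcal{I}_N / N}.
\]
\end{corollary}
\begin{proof}
By the linear theory, (a) is equivalent to $D = 0$. So (a) implies (b) by Theorem \ref{thm:Wold}. Clearly (b) implies (c), and (c) implies (d) by Kolmogorov's zero-one law. Under (d) the centered variables $D_t$ are constant, so $D = 0$. For the last claim take $\beta = \|f\|_{\infty}$. Then $P = I$ and $R = X$, and we combine the first line of \eqref{eqn:three.terms} with \eqref{eqn:low}.
\end{proof}

\section{Examples} \label{sec:examples}
In this section $G_0, G_1, G_2, \ldots$ are independent standard Gaussian variables. The first example completes the proof of Theorem \ref{thm:main}(iii).

\begin{example} \label{eg:sharp}
We compare a sharp and a soft version of a slightly tilted boundary. Let $a > 0$ be small, let $F$ be the distribution function of $|G_1|$, and put $b = F(a)/F'(a) \in [a, 2a]$. Define
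\[
S = \begin{cases} |G_1|, & \text{if } |G_1| \geq a, \\ a + b \log \big( F(|G_1|)/F(a) \big), & \text{if } |G_1| < a. \end{cases}
\]
Given $|G_1| < a$, the variable $a - S$ is exponential with mean $b$. So $S$ has density $q(s) = F'(a) e^{(s-a)/b}$ for $s < a$ and $q(s) = F'(s)$ for $s \geq a$. This density is log-concave, and $(\log q)' \leq 1/a$ almost everywhere. Let
\[
\mu = \Law(S + aG_2, G_2), \qquad \nu = \Law(|G_1| + aG_2, G_2).
\]
Both are log-concave, and their covariances tend to $\mathrm{diag}(1 - 2/\pi, 1)$ as $a \rightarrow 0$. For small $a$ the measure $\nu$ is $\frac{1}{4}$-strongly log-concave, so the hypotheses of Theorem \ref{thm:main}(iii) hold with $\kappa = 4$. Moreover,
\[
\W_2^2(\mu, \nu) \leq \bE[(S - |G_1|)^2] \leq C a^2 F(a) \leq C a^3.
\]

Let $(X, Y)$ be a bicausal coupling. The event $\{Y_1 \leq 0\}$ has probability $\arctan(a)/\pi$, and on it $Y_2 \leq 0$. Given $(X_1, Y_1)$, the variable $X_2$ has a density proportional to $e^{-x^2/2} q(X_1 - ax)$. Since $e^x q(X_1 - ax)$ is non-decreasing in $x$, this law stochastically dominates $\mathcal{N}(-1, 1)$. Hence
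\[
\bE[(X_2 - Y_2)^2] \geq \bP(Y_1 \leq 0, X_2 \geq 1) \geq \bP(Y_1 \leq 0)\, \bP(G_0 \geq 2) \geq ca.
\]

For general $N \geq 2$, concatenate $\lfloor N/2 \rfloor$ independent copies, and append a standard Gaussian coordinate if $N$ is odd. By Definition \ref{def:AW} the same estimate holds at every even time. Thus $\W_2 \leq C a^{3/2} \sqrt{N}$ while $\AW_2 \geq c a^{1/2} \sqrt{N}$. Letting $a \rightarrow 0$ excludes every exponent larger than $1/3$.
\end{example}

\begin{example} \label{eg:smooth}
Log-concavity cannot be replaced by regularity of the kernels. Let $\psi : \R \rightarrow [1, 2]$ be smooth, Lipschitz and non-constant. Let $\mu$ be the law of
\[
(G_1, G_2, \psi(G_1) G_3, \ldots, \psi(G_1) G_N),
\]
and let $\nu$ be obtained from $\mu$ by exchanging the first two coordinates. Then $\W_2^2(\mu, \nu) \leq 4$. The two laws have the same entropy and the same covariance, which lies between $I$ and $4I$. Their kernels are Gaussian and are Lipschitz uniformly in $N$.

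Under any bicausal coupling, $Y_2$ is independent of $X_1$. Each time $t \geq 3$ costs at least $\bE[(\psi(X_1) - \psi(Y_2))^2]$. Hence $\AW_2^2(\mu, \nu) \geq 2(N - 2) \Var(\psi(G_1))$.
\end{example}

\begin{example} \label{eg:conditioning}
Both bounds on the covariance are needed, even for Gaussian laws. Without the lower bound, the proof of \cite[Proposition 5.1]{GW25} gives pairs of laws on $\R^2$ with $\W_2 \rightarrow 0$ and $\AW_2$ bounded away from zero. For the upper bound, let $\mu$ be the law of
\[
(G_0 + G_1, G_2, G_0 + G_3, \ldots, G_0 + G_N),
\]
and again obtain $\nu$ by exchanging the first two coordinates. Both covariances dominate $I$, and $\W_2^2(\mu, \nu) \leq 6$. The Cholesky factors $L$ and $M$ differ only in their first two columns, and $L^{\top} M$ has a positive diagonal. By \cite[Theorem 1.1]{GW25},
\[
\AW_2^2(\mu, \nu) = \|L - M\|_{\Fr}^2 = 2(\sqrt{2} - 1)^2 + N - 2.
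\]
\end{example}

\begin{example} \label{eg:linear}
Consider the two-sided moving average $X_t = \sum_{j \in \mathbb{Z}} c_j \epsilon_{t-j}$, where $\sum_j c_j^2 < \infty$ and the $\epsilon_t$ are i.i.d., centered and log-concave with variance one. This process is log-concave, with spectral density $f(\omega) = |\sum_j c_j e^{ij\omega}|^2$. By Corollary \ref{cor:Wiener}, it is a causal and causally invertible function of an i.i.d.~sequence whenever $\log f$ is integrable, however strongly $X_t$ depends on the future of $\epsilon$.

Some condition on the noise is necessary. If the $\epsilon_t$ are random signs and $X_t = \sum_{j \geq 0} 3^{-j} \epsilon_{t+j}$, then $f$ is bounded above and away from zero. But $X_t$ determines $(\epsilon_s)_{s \geq t}$, so the remote past determines the whole process.
\end{example}

\section{Conclusion} \label{sec:conclusion}
We have shown that two features of the Gaussian theory come from convexity alone. Classical closeness implies adapted closeness uniformly in the horizon, and a stationary process splits into a linearly deterministic part and an independent part generated by its innovations.

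Several questions remain. The optimal exponent in \eqref{eqn:main} for general log-concave laws lies between $1/6$ and $1/3$, and we have not determined it. The gap comes from the square root in \eqref{eqn:transport}, and closing it appears to call for an adapted version of the KLS inequality. It would also be useful to extend Theorem \ref{thm:Wold} to vector-valued processes, whose innovations may have deficient rank, and to continuous time, where \cite{JL25} treats the Gaussian case. Finally, one may ask whether the Knothe-Rosenblatt coupling of two nearby log-concave laws is optimal up to a constant factor. For nearby non-degenerate Gaussian laws it is exactly optimal \cite{GW25}.

\end{document}
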